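# Global weak solutions of two-dimensional compressible non-resistive MHD with vertical field, for all finite-energy data and all γ ≥ 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the two-dimensional viscous, compressible, non-resistive MHD system with vertical magnetic field has a global weak solution for every adiabatic exponent $\gamma\ge1$, every bounded domain and all initial data of finite energy. No relation between the density and the magnetic field is assumed, and the field may change sign. Earlier results require either a pointwise comparison between the two, or an exponent large enough to make the density square integrable. The main new tool is a renormalization theorem for nonnegative $L\log L$ solutions of the planar continuity equation with velocity in $L^2_tH^1_x$.

## 1. Introduction

### 1.1 The problem

Let $\Omega\subset\mathbb R^2$ be a bounded domain. Fix $a>0$, $\gamma\ge1$, $\mu>0$ and $\nu:=\lambda+2\mu>0$. We study

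$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_tb+\operatorname{div}(bu)=0,\\
&\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla P=\operatorname{div}\mathbb S,\\
&u|_{\partial\Omega}=0,\qquad(\rho,\rho u,b)|_{t=0}=(\rho_0,m_0,b_0),
\end{aligned}\tag{1.1}
$$

where $P=a\rho^\gamma+\frac12b^2$ and $\mathbb S=\mu\nabla u+(\mu+\lambda)(\operatorname{div}u)I$.

Functions on $\Omega$ are extended by zero to $\mathbb R^2$. We write $Q=(0,T)\times\Omega$, $z=(\rho,b)$ and $z_0=(\rho_0,b_0)$. Set

$$
H_\gamma(\rho)=a\,\frac{\rho^\gamma-\rho}{\gamma-1}\quad(\gamma>1),\qquad H_1(\rho)=a\rho\log\rho,
$$

$$
E=\int_\Omega\Big(\tfrac12\rho|u|^2+H_\gamma(\rho)+\tfrac12b^2\Big),\qquad
D=\int_\Omega\mathbb S:\nabla u=\int_\Omega\big(\mu|\operatorname{curl}u|^2+\nu|\operatorname{div}u|^2\big).
$$

Since mass is conserved, the linear term in $H_\gamma$ only shifts the usual energy by a constant.

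The data have **finite energy** if $\rho_0\ge0$, $m_0=0$ on $\{\rho_0=0\}$, and

$$
E_0:=\int_\Omega\Big(\frac{|m_0|^2}{2\rho_0}+H_\gamma(\rho_0)+\frac{b_0^2}2\Big)<\infty\qquad(0/0:=0).
$$

**Definition.** A *finite-energy weak solution* on $[0,T)$ is a triple $(\rho,u,b)$ with the following properties.

1. $\rho\ge0$, $u\in L^2(0,T;H_0^1(\Omega))$, and $\rho$, $H_\gamma(\rho)$, $\rho|u|^2$, $b^2$ belong to $L^\infty(0,T;L^1(\Omega))$.
2. For $f=\rho$ and $f=b$, and all $\varphi\in C_c^\infty([0,T)\times\mathbb R^2)$,
$$\iint f(\partial_t\varphi+u\cdot\nabla\varphi)+\int f_0\varphi(0)=0.\tag{1.2}$$
3. For all $\varphi\in C_c^\infty([0,T)\times\Omega;\mathbb R^2)$,
$$\iint\big(\rho u\cdot(\partial_t\varphi+u\cdot\nabla\varphi)+P\operatorname{div}\varphi-\mathbb S:\nabla\varphi\big)+\int m_0\cdot\varphi(0)=0.\tag{1.3}$$
4. For a.e. $t\in(0,T)$,
$$E(t)+\int_0^tD\le E_0.\tag{1.4}$$

The solution is *global* if it is defined for all $t>0$ and these properties hold for every $T<\infty$. We also consider the differential energy inequality

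$$E'+D\le0\quad\text{in }\mathcal D'(0,T).\tag{1.5}$$

### 1.2 Previously known results

**Comparable density and field.** Li and Sun [LS] proved existence in $C^{2,\alpha}$ domains for $\gamma>1$, when $\rho_0$ and $b_0$ are bounded above and away from zero. They remark that the proof extends to $\gamma=1$ and to data with

$$c\rho_0\le b_0\le C\rho_0,\qquad 0<c<C<\infty.\tag{1.6}$$

Li, Kwon and Sun [LKS] treat piecewise regular Lipschitz domains and inflow–outflow conditions, for $\gamma>1$ and still under (1.6). Variants with non-monotone pressure or heat conduction are studied in [LZ1, LS2].

**Without comparability.** The best result I know is due to Wen [W], building on Vasseur–Wen–Yu [VWY] and Novotný–Pokorný [NP]. It concerns a three-dimensional two-fluid model with both exponents at least $9/5$. Wen notes that it also yields solutions of (1.1) with $b_0\ge0$.

That proof needs both densities in $L^2(Q)$. In the plane, the standard pressure estimate gives $\rho\in L^q(Q)$ for $q<2\gamma-1$. So the method does not reach $\gamma\le3/2$, even after its exponents are adapted to two dimensions.

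**No magnetic field.** For $b\equiv0$, existence for $\gamma>1$ belongs to the theory of Lions [L] and Feireisl–Novotný–Petzeltová [FNP]. The isothermal case was treated by Plotnikov and Weigant [PW], and recently in the finite-energy class by Yu [Y]. In these works the pressure depends on a single variable.

### 1.3 New results

**Theorem 1 (existence).** *Let $\Omega\subset\mathbb R^2$ be any bounded domain and let $\gamma\ge1$. For all finite-energy data, (1.1) has a global finite-energy weak solution. It is renormalized in the sense of (1.8) below. If $\Omega$ is of class $C^{2,\alpha}$, $\alpha>0$, the solution can be chosen to satisfy (1.5) as well.*

The theorem contains the main theorem of [LS] and removes every assumption on the data except finiteness of the energy. The principal gain over the later literature is the whole range $1\le\gamma\le3/2$ without any comparability condition. This range includes $\gamma=7/5$, $\gamma=4/3$ and the isothermal endpoint. The sign condition on $b_0$ and the regularity of $\partial\Omega$ are also removed.

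Theorem 1 follows from a compactness theorem that applies to all finite-energy weak solutions, however they were constructed.

**Theorem 2 (compactness).** *Let $1\le\gamma_n\to\gamma$. Let $\Omega_n\subset\Omega$ be domains such that each compact subset of $\Omega$ lies in $\Omega_n$ for large $n$. Let $(\rho_n,u_n,b_n)$ be finite-energy weak solutions on $[0,T)$ in $\Omega_n$, with exponent $\gamma_n$. Suppose that their data converge in $L^1(\Omega)$ to finite-energy data $(\rho_0,m_0,b_0)$, and that $E_{0,n}\to E_0$.*

*Then, along a subsequence,*
$$(\rho_n,b_n)\to(\rho,b)\ \text{ in }L^1(Q),\qquad u_n\rightharpoonup u\ \text{ in }L^2(0,T;H^1_0(\Omega)),$$
*and $(\rho,u,b)$ is a finite-energy weak solution with exponent $\gamma$ and data $(\rho_0,m_0,b_0)$. If $\Omega_n=\Omega$ is of class $C^2$, then (1.5) also passes to the limit.*

The main new tool concerns the continuity equation alone.

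**Theorem 3 (renormalization).** *Let $u\in L^2(0,T;H^1(\mathbb R^2))$. Let $\rho\ge0$ and $b$ vanish outside $(0,T)\times B_R$ and satisfy (1.2) with data in $L^1$. Assume that, on $(0,T)\times\mathbb R^2$,*
$$\rho\log(e+\rho)\in L^1,\qquad\rho u\in L^1,\qquad b\in L^2.$$

*(a) If $\beta\in C^1([0,\infty)\times\mathbb R)$ satisfies*
$$|\beta(\xi)|+|\xi\cdot\nabla\beta(\xi)|\le C(1+\xi_1^{1/2}+|\xi_2|),\tag{1.7}$$
*then for all $\varphi\in C_c^\infty([0,T)\times\mathbb R^2)$,*
$$\iint\Big(\beta(z)(\partial_t\varphi+u\cdot\nabla\varphi)+\big(\beta(z)-z\cdot\nabla\beta(z)\big)\varphi\operatorname{div}u\Big)+\int\beta(z_0)\varphi(0)=0.\tag{1.8}$$

*(b) The function $|z|=\sqrt{\rho^2+b^2}$ satisfies (1.2) with initial value $|z_0|$.*

In particular, every finite-energy weak solution of (1.1) is automatically renormalized, although $\rho\operatorname{div}u$ is not known to be integrable.

### 1.4 Method and credit

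Theorem 3 applies to a weak limit before any strong convergence is known. Part (b) then forces the oscillations of $(\rho_n,b_n)$ at almost every point to lie on one ray through the origin. This is the variable reduction of [VWY], now without an $L^2$ bound on $\rho$. The pressure is monotone along each ray, and Lions' effective viscous flux identity [L] removes the remaining oscillations.

Three other ideas have antecedents.

- Brué, Colombo and De Lellis [BCD] showed that positivity improves the DiPerna–Lions exponents, in a uniqueness theorem for fields with bounded divergence. Our argument is Eulerian and needs no such bound.
- Lemma 4 is an estimate of the type obtained in [PW] with the Radon transform. We derive it from an interaction Morawetz functional, as in [CKSTT, PV].
- The variance bound in Section 5 is a form of Feireisl's oscillation defect estimate [F]. For a single density, it is used at $\gamma=1$ in [Y]; see also [LZ2].

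## 2. Quoted results

Fix a mollifier $\eta=\eta_*^2$, with $\eta_*\in C_c^\infty(B_1)$ even and $\int\eta=1$. Then $|\nabla\eta|\le C\eta^{1/2}$. Put $\eta_\varepsilon=\varepsilon^{-2}\eta(\cdot/\varepsilon)$ and $f_\varepsilon=f*\eta_\varepsilon$, with convolution in $x$ and $0<\varepsilon<1$. The mean of $f$ over a disc $B$ is denoted $(f)_B$.

Besides standard facts (Calderón–Zygmund, Sobolev, Hardy–Littlewood–Sobolev, Aubin–Lions–Simon, Young measures), we use the following.

**(A) Existence for nondegenerate data** [LS, Theorem 1.1]. Let $\gamma>1$ and let $\Omega$ be of class $C^{2,\alpha}$. Let $0<m\le\rho_0,b_0\le M$ and $m_0=\rho_0u_0$ with $u_0\in L^2$. Then for every $T$ there is a finite-energy weak solution with $b\ge0$ that satisfies (1.5).

The definition in [LS] lists the energy inequality in the form (1.5). The same solution satisfies (1.4): integrate the energy identity in [LS, §2.1, Step 1] from time $0$, and use weak lower semicontinuity in the two limit passages. Existence with (1.4) is also stated explicitly in [LKS, Theorem 2.1], on taking zero boundary velocity.

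**(B) The commutator lemma** [DL, Lemma II.1]. For $u\in H^1(\mathbb R^2)$ put
$$\mathcal C_\varepsilon[f]=\operatorname{div}(f_\varepsilon u)-\operatorname{div}(fu)_\varepsilon .$$
Let $f\in L^q$ have compact support, with $2\le q<\infty$ and $1/s=1/2+1/q$. Then $\|\mathcal C_\varepsilon[f]\|_s\le C\|\nabla u\|_2\|f\|_q$, and $\mathcal C_\varepsilon[f]\to0$ in $L^s$ as $\varepsilon\to0$.

**(C) Trudinger's inequality** [T]. There are $c,C>0$ such that, for every disc $B$ and every nonconstant $u\in H^1(B)$,
$$\Big(\exp\big(c|u-(u)_B|^2/\|\nabla u\|_{L^2(B)}^2\big)\Big)_B\le C.$$

**(D) The Calderón–Coifman–Meyer estimate** [BC, CM]. For $\mathcal R=\partial_i\partial_j\Delta^{-1}$, $v\in H^1(\mathbb R^2)$ and $h\in L^8(\mathbb R^2)$,
$$\|\nabla(v\mathcal Rh-\mathcal R(vh))\|_{8/5}\le C\|\nabla v\|_2\|h\|_8.$$

**(E) The superposition principle** [AGS, Theorem 8.2.1]. Let $f\ge0$ be a finite-mass solution of (1.2) with $f|u|^2\in L^1$. Then there is a finite measure on $C([0,T];\mathbb R^2)$, concentrated on absolutely continuous solutions of $\dot X=u(t,X)$, whose time-$t$ marginal is $f(t)\,dx$ for a.e. $t$ and $f_0\,dx$ at $t=0$.

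We also use Young's inequality in the form
$$st\le s\log(e+\Lambda s)+\Lambda^{-1}e^t\qquad(s,t\ge0,\ \Lambda\ge1).\tag{2.1}$$

## 3. Proof of Theorem 3

The point is that the commutator has to be controlled only where the mollified density is bounded.

**Step 1: a pointwise estimate.** Let $0\le f\le\rho$ and $\Lambda\ge1$. Put
$$F=f\log(e+\Lambda f)+\Lambda^{-1}\ \ge f.$$
Fix $(t,x)$ and let $B=B_\varepsilon(x)$. We have
$$\mathcal C_\varepsilon[f](x)=f_\varepsilon(x)\operatorname{div}u(x)+\int_Bf(y)\,(u(x)-u(y))\cdot\nabla\eta_\varepsilon(x-y)\,dy.$$

Since $f\ge0$ and $|\nabla\eta_\varepsilon|\le C\varepsilon^{-2}\eta_\varepsilon^{1/2}$, Cauchy–Schwarz bounds the integral by
$$Cf_\varepsilon(x)^{1/2}\,\varepsilon^{-1}\big(f\,|u-u(x)|^2\big)_B^{1/2}.$$
By (C) and (2.1),
$$\big(f\,|u-(u)_B|^2\big)_B\le C\|\nabla u\|^2_{L^2(B)}(F)_B\le C\varepsilon^2(|\nabla u|^2)_B\,(F)_B .$$
Also $f_\varepsilon(x)\le C(F)_B$. Therefore
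$$|\mathcal C_\varepsilon[f](x)|\le Cf_\varepsilon(x)^{1/2}\,(F)_B^{1/2}\,G_\varepsilon(x),\tag{3.1}$$
where
$$G_\varepsilon(x)=|\nabla u(x)|+\varepsilon^{-1}|u(x)-(u)_B|+(|\nabla u|^2)_B^{1/2}.$$

The translation estimate in $H^1$ and Fubini's theorem give $\|G_\varepsilon\|_2\le C\|\nabla u\|_2$. The commutator vanishes outside $B_{R+1}$. Integrating (3.1), we obtain for every $M$
$$\iint_{\{f_\varepsilon\le M\}}|\mathcal C_\varepsilon[f]|\le C\sqrt M\,\|\nabla u\|_{L^2_{t,x}}\Big(\Lambda^{-1}+\iint f\log(e+\Lambda f)\Big)^{1/2},\tag{3.2}$$
with $C=C(R,T)$.

**Step 2: the commutator vanishes on sublevel sets.** Write $\rho=\min(\rho,k)+f$ with $f=(\rho-k)_+$. By (B) and dominated convergence in time, $\mathcal C_\varepsilon[\min(\rho,k)]\to0$ in $L^1_{t,x}$.

Since $\{\rho_\varepsilon\le M\}\subset\{f_\varepsilon\le M\}$, the other part is controlled by (3.2). Let $\varepsilon\to0$, then $k\to\infty$, then $\Lambda\to\infty$. This gives
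$$\lim_{\varepsilon\to0}\iint_{\{\rho_\varepsilon\le M\}}|\mathcal C_\varepsilon[\rho]|=0\qquad\text{for every }M.\tag{3.3}$$

**Step 3: proof of (a).** The function $z_\varepsilon$ is smooth in $x$ and absolutely continuous in $t$, with initial value $(z_0)_\varepsilon$. If $\beta$ has compact support, the chain rule gives
$$\partial_t\beta(z_\varepsilon)+\operatorname{div}(\beta(z_\varepsilon)u)+\big(z_\varepsilon\cdot\nabla\beta(z_\varepsilon)-\beta(z_\varepsilon)\big)\operatorname{div}u=\partial_1\beta(z_\varepsilon)\,\mathcal C_\varepsilon[\rho]+\partial_2\beta(z_\varepsilon)\,\mathcal C_\varepsilon[b].$$
The right side tends to zero in $L^1$, by (3.3) and (B). This proves (1.8) for such $\beta$.

For general $\beta$, apply this to $\beta(\xi)\chi(\xi/M)$, where $\chi\in C_c^\infty(\mathbb R^2)$ equals $1$ near $0$. These functions satisfy (1.7) uniformly in $M$. Since $\rho^{1/2}+|b|\in L^2$, dominated convergence as $M\to\infty$ gives (1.8).

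**Step 4: proof of (b).** Take $\beta_\delta(\xi)=\sqrt{\delta^2+|\xi|^2}-\xi_1$. For $\xi_1\ge0$,
$$0\le\beta_\delta\le\delta+|\xi_2|,\qquad|\beta_\delta-\xi\cdot\nabla\beta_\delta|=\frac{\delta^2}{\sqrt{\delta^2+|\xi|^2}}\le\delta .$$
Thus (a) applies. Letting $\delta\to0$ shows that $|z|-\rho$ satisfies (1.2). Adding the equation for $\rho$ proves (b). ∎

## 4. Pressure estimates

Consider any finite-energy weak solution with $\Omega\subset B_R$, $1\le\gamma\le\bar\gamma$ and $E_0\le\bar E$, where $\bar\gamma\ge2$. Unless stated otherwise, constants depend only on $R,T,\bar\gamma,\bar E,a,\mu,\lambda$.

We have $H_\gamma\ge H_1\ge-a/e$ and $a\rho^\gamma=(\gamma-1)H_\gamma+a\rho$. Hence (1.4) gives
$$\operatorname*{ess\,sup}_t\int_\Omega\big(\rho\log(e+\rho)+\rho|u|^2+P\big)+\int_0^T\|u\|_{H^1}^2\le C.\tag{4.1}$$
In particular $\rho u$ is bounded in $L^\infty_tL^1_x$, and Theorem 3 applies.

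For a vector field $V$ write $\dot V=\partial_tV+u\cdot\nabla V$. Testing (1.3) with $\zeta V$, where $\zeta\in C_c^\infty(Q)$, gives
$$\iint\zeta\big(P\operatorname{div}V+\rho u\cdot\dot V-\mathbb S:\nabla V\big)=-\iint V\cdot\big((\partial_t\zeta+u\cdot\nabla\zeta)\rho u+P\nabla\zeta-\mathbb S\nabla\zeta\big).\tag{4.2}$$
By (4.1) and mollification, this holds whenever $V,\nabla V\in L^\infty(Q)$ and $\partial_tV\in L^2_tL^\infty_x$.

Fix $\phi\in C_c^\infty(\Omega)$ with $0\le\phi\le1$, and put
$$N=1+\|\nabla\phi\|_\infty,\qquad\tilde\rho=\phi\rho .$$
We take $\zeta=\psi(t)\phi(x)$, where $\psi\in C_c^\infty(0,T)$, $0\le\psi\le1$ and $\|\psi'\|_1\le2$. The right side of (4.2) is then at most $CN\|V\|_{L^\infty(Q)}$ in absolute value.

For $f\ge0$ define
$$J[f]=\int_{\mathbb R^2}\int_{\mathbb R^2}\frac{f(x)f(y)}{|x-y|}\,dx\,dy .$$

**Lemma 4.** $\displaystyle\int_0^TJ[\tilde\rho(t)]\,dt\le CN$.

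*Proof.* Let $A(x)=\sqrt{|x|^2+\delta^2}$. This function is even and convex, and
$$|\nabla A|\le1,\qquad|\nabla^2A|\le C/|x|,\qquad\Delta A\ge1/A .$$
Take $V=\nabla A*\tilde\rho$, so that $|V|\le C$. Since $\partial_t\tilde\rho+\operatorname{div}(\tilde\rho u)=\rho u\cdot\nabla\phi$, the field $V$ is admissible in (4.2), and
$$\dot V(x)=\int\nabla^2A(x-y)(u(x)-u(y))\,\tilde\rho(y)\,dy+\nabla A*(\rho u\cdot\nabla\phi)(x).$$

The last term is bounded by $CN$. Symmetrizing the first in $x$ and $y$ gives
$$\int\tilde\rho u\cdot\dot V\ge\frac12\int\!\!\int\tilde\rho(x)\tilde\rho(y)\,(u(x)-u(y))\cdot\nabla^2A(x-y)(u(x)-u(y))\,dx\,dy-CN\ge-CN .$$

For $y,y'\in B_R$ we have
$$\int_{B_R}\frac{dx}{|x-y|\,|x-y'|}\le C\log\Big(e+\frac1{|y-y'|}\Big).$$
Using (2.1) with $\Lambda=1$ in the $y'$ integral, and then (4.1), we get
$$\|\nabla V(t)\|_{L^2(B_R)}^2\le C\int\!\!\int\rho(y)\rho(y')\log\Big(e+\frac1{|y-y'|}\Big)dy\,dy'\le C .$$

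Thus (4.2) gives $\iint\psi\phi P\operatorname{div}V\le CN$. Now $a\rho\le P+a$, and $\operatorname{div}V=\Delta A*\tilde\rho$ is nonnegative and bounded in $L^2(Q)$. Hence
$$\iint\psi\,\tilde\rho\,\big((1/A)*\tilde\rho\big)\le CN .$$
Let $\delta\to0$ and $\psi\uparrow1$. ∎

Suppose $w\in L^4(\mathbb R^2)$ and $\nabla w\in L^{4/3}$. Then $|w|\le C|x|^{-1}*|\nabla w|$ a.e. The kernel $|x|^{-1}$ is positive definite, so Cauchy–Schwarz and Hardy–Littlewood–Sobolev give
$$\int f|w|\le CJ[f]^{1/2}J[|\nabla w|]^{1/2}\le CJ[f]^{1/2}\|\nabla w\|_{4/3}\qquad(f\ge0).\tag{4.3}$$

Next let $h\in L^\infty_tL^8_x$ and $g\in L^2_tL^{8/5}_x$ be supported in $B_{R+1}$, with $\partial_th+\operatorname{div}(hu)=g$. For $V=\nabla\Delta^{-1}h$ we have
$$\dot V=\nabla\Delta^{-1}g+\sum_j\big(u^j\,\partial_j\nabla\Delta^{-1}h-\partial_j\nabla\Delta^{-1}(u^jh)\big).$$
By (D), Calderón–Zygmund and Sobolev, for a.e. $t$,
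$$\|\dot V\|_8+\|\nabla\dot V\|_{8/5}\le C\big(\|g\|_{8/5}+\|\nabla u\|_2\|h\|_8\big).\tag{4.4}$$

**Proposition 5.** *Every finite-energy weak solution satisfies*
$$\iint\phi\,P\,(1+|z|)^{1/8}\le C(1+\|\nabla\phi\|_\infty).\tag{4.5}$$
*If $\Omega$ is of class $C^2$, then, with a constant that also depends on $\Omega$,*
$$\iint_QP\,(1+|z|)^{1/32}\le C.\tag{4.6}$$

*Proof.* Let $h=(1+|z|^2)^{1/16}-1$. It is bounded in $L^\infty_tL^8_x$. By Theorem 3,
$$\partial_th+\operatorname{div}(hu)=g,\qquad|g|\le Ch|\operatorname{div}u|.$$
Hence $h_\varepsilon$ solves the same equation with right side $g_\varepsilon+\mathcal C_\varepsilon[h]$. By (B), the $L^{8/5}$ norm of this right side is at most $C\|\nabla u\|_2$.

The field $V=\nabla\Delta^{-1}h_\varepsilon$ is admissible in (4.2). Using (4.4), we have, uniformly in $\varepsilon$,
$$\|V\|_\infty+\|\nabla V\|_2\le C,\qquad\|\dot V\|_8+\|\nabla\dot V\|_{8/5}\le C\|\nabla u\|_2 .$$
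Since $\frac18+\frac58=\frac34$, it follows that $\|\nabla|\dot V|^2\|_{4/3}\le C\|\nabla u\|_2^2$. By (4.3) with $w=|\dot V|^2$,
$$\Big|\int\tilde\rho u\cdot\dot V\Big|\le\Big(\int\rho|u|^2\Big)^{1/2}\Big(\int\tilde\rho|\dot V|^2\Big)^{1/2}\le CJ[\tilde\rho]^{1/4}\|\nabla u\|_2 .$$
By Lemma 4, the time integral of the right side is at most $CN$. So (4.2) gives $\iint\psi\phi Ph_\varepsilon\le CN$. Fatou's lemma and (4.1) yield (4.5).

Now let $\Omega$ be $C^2$. Choose $d\in C^2(\overline\Omega)$, positive in $\Omega$ and equal to the distance to $\partial\Omega$ near the boundary. For small $\varepsilon,\delta>0$, test (1.3) with the compactly supported Lipschitz field $\psi(t)Y(x)$, where
$$Y=\min\{(d-\varepsilon)_+,\delta\}\nabla d .$$
We have
$$|Y|\le C\delta,\qquad\nabla Y=\mathbf 1_{\{\varepsilon<d<\varepsilon+\delta\}}\nabla d\otimes\nabla d+O(\delta),\qquad\|\nabla Y\|_2\le C\delta^{1/2}.$$
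The leading part of the convective term is nonnegative. So (4.1) gives, as $\varepsilon\to0$ and $\psi\uparrow1$,
$$\int_0^T\!\!\int_{\{d<\delta\}}P\le C\delta^{1/2}.$$

Let $Q_j=(0,T)\times\{2^{-j-1}\le d<2^{-j}\}$, with $j$ large. The last estimate and (4.5) give
$$\iint_{Q_j}P\le C2^{-j/2},\qquad\iint_{Q_j}P(1+|z|)^{1/8}\le C2^j .$$
By Hölder's inequality,
$$\iint_{Q_j}P(1+|z|)^{1/32}\le C2^{-3j/8}2^{j/4}=C2^{-j/8}.$$
Summing in $j$, and using (4.5) in the interior, proves (4.6). ∎

## 5. Proof of Theorem 2

We need an $L^1$ variant of [L, Lemma 5.1].

**Lemma 6.** *Let $U\subset\mathbb R^2$ be open. On $(0,T)\times U$, assume that:*

- *$f_n\rightharpoonup f$ and $w_n\rightharpoonup w$ in $L^1_{\rm loc}$;*
- *$\partial_tf_n=\operatorname{div}F_n+G_n$, with $F_n$, $G_n$ and $\nabla w_n$ bounded in $L^1_{\rm loc}$;*
- *$f_nw_n$ is locally equi-integrable.*

*Then $f_nw_n\rightharpoonup fw$ in $L^1_{\rm loc}$.*

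*Proof.* First assume $|w_n|\le M$, and fix a test function $\zeta$. On $\operatorname{supp}\zeta$, the functions $w_n-(w_n)_\varepsilon$ are bounded by $2M$ and are $O(\varepsilon)$ in $L^1$. Since $f_n$ is locally equi-integrable,
$$\sup_n\Big|\iint\zeta f_nw_n-\iint(\zeta f_n)_\varepsilon w_n\Big|\to0\qquad(\varepsilon\to0).$$
For fixed small $\varepsilon$, the sequence $(\zeta f_n)_\varepsilon$ is bounded in $W^{1,1}$ of space-time and has fixed compact support. It therefore converges strongly in $L^1$ to $(\zeta f)_\varepsilon$. Letting $n\to\infty$ and then $\varepsilon\to0$ proves the bounded case.

In general, let $w_n^M$ be the truncation of $w_n$ at $\pm M$. Along a subsequence, $f_nw_n\rightharpoonup\ell$ and $w_n^M\rightharpoonup w^M$ for all $M\in\mathbb N$. By the first case, $f_nw_n^M\rightharpoonup fw^M$. Equi-integrability of $w_n$ and $f_nw_n$ gives $w^M\to w$ and $fw^M\to\ell$ in $L^1_{\rm loc}$ as $M\to\infty$. Hence $\ell=fw$ a.e. ∎

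We now prove the theorem, passing to subsequences without comment. The estimates of Section 4 are uniform in $n$. Below, $K$ is any compact subset of $\Omega$, and $n$ is large depending on $K$.

### Step 1: weak limits

By (4.1) we may assume that

- $\rho_n\rightharpoonup\rho$ in $L^1(Q)$;
- $b_n\rightharpoonup b$ weakly-$*$ in $L^\infty_tL^2_x$;
- $u_n\rightharpoonup u$ in $L^2(0,T;H_0^1(\Omega))$.

By convexity, $\rho\log(e+\rho)\in L^1(Q)$.

The sequence $b_nu_n$ is bounded in $L^{4/3}(Q)$. For measurable $Z\subset Q$,
$$\iint_Z\rho_n|u_n|\le C\Big(\iint_Z\rho_n\Big)^{1/2}.$$
Both fluxes are therefore equi-integrable on $Q$. By Lemma 6 they converge weakly in $L^1(Q)$ to $bu$ and $\rho u$. So the limit satisfies (1.2), and **Theorem 3 applies to the limit**.

Write $P_n=a\rho_n^{\gamma_n}+\frac12b_n^2$. Since $P_n\le C(1+|z_n|)^{\bar\gamma}$, estimate (4.5) bounds $P_n$ in $L^{1+1/(8\bar\gamma)}((0,T)\times K)$. It also bounds $\rho_n$ in $L^{9/8}((0,T)\times K)$.

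Whenever $\rho_n$ is bounded in $L^q((0,T)\times K)$ with $q>1$, the factorization $\rho_nu_n=\sqrt{\rho_n}\cdot\sqrt{\rho_n}u_n$ bounds $\rho_nu_n$ in $L^{2q}(0,T;L^{2q/(q+1)}(K))$. Hölder's inequality then gives:

> **(∗)** If $w_n$ is bounded in $L^2(0,T;L^s(K))$ for every $s<\infty$, then $\rho_nu_nw_n$ is bounded in $L^p((0,T)\times K)$ for some $p>1$.

By (∗), the momentum equation and Lemma 6,
$$\rho_nu_n\otimes u_n\rightharpoonup\rho u\otimes u\quad\text{in }L^1((0,T)\times K).\tag{5.1}$$

Let $\sigma_{t,x}$ be the Young measure of $z_n$, a probability measure on $[0,\infty)\times\mathbb R$. Write $\langle F\rangle=\int F(\xi)\,d\sigma_{t,x}(\xi)$. Then $\langle\xi\rangle=z$ and $|z_n|\rightharpoonup\langle|\xi|\rangle$ in $L^1(Q)$.

The pressure laws converge locally uniformly to $P(\xi)=a\xi_1^\gamma+\frac12\xi_2^2$. By (4.5), the integral of $P_n$ over $\{|z_n|>M\}\cap((0,T)\times K)$ is at most $C_KM^{-1/8}$. Hence, for every bounded continuous $F$,
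$$P_nF(z_n)\rightharpoonup\langle PF\rangle\quad\text{in }L^1((0,T)\times K).\tag{5.2}$$
So the limit satisfies (1.3) with $\langle P\rangle$ in place of $P$.

### Step 2: the Young measure lies on a ray

Put $r_n=|z_n|$ and $r=|z|$. By Theorem 3(b), both satisfy (1.2), with velocities $u_n$ and $u$ respectively. Use a test function equal to $T-t$ on $B_R$, which is admissible by approximation. This gives
$$\iint_Q\langle|\xi|\rangle=\lim_n\iint_Qr_n=\lim_nT\int_\Omega|z_{0,n}|=T\int_\Omega|z_0|=\iint_Q|\langle\xi\rangle| .$$
Since $\langle|\xi|\rangle\ge|\langle\xi\rangle|$, we conclude that $\langle|\xi|\rangle=r$ a.e.

Set $\omega=z/r$ where $r>0$, and $\omega=(1,0)$ elsewhere. Then $\langle|\xi|-\omega\cdot\xi\rangle=0$. Thus $\sigma_{t,x}$ is concentrated on the ray $\{s\omega(t,x):s\ge0\}$.

Let $\kappa=\kappa_{t,x}$ be the law of $s=|\xi|$ under $\sigma_{t,x}$. Its mean is $r$. On the ray the pressure is
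$$p(s)=a\omega_1^\gamma s^\gamma+\tfrac12\omega_2^2s^2 .$$
This function is convex and strictly increasing, with $p(0)=0$. Also $p(1)\ge c_0>0$, where $c_0$ does not depend on the unit vector $\omega$. By convexity,
$$|p(s)-p(s')|\ge p(|s-s'|)\ge c_0|s-s'|\qquad\text{if }|s-s'|\ge1.\tag{5.3}$$

### Step 3: the effective viscous flux

For $k\in\mathbb N$ let
$$\Theta_k(s)=\frac{ks}{k+s}.$$
Inside brackets, $\Theta_k$ means $\Theta_k(|\xi|)$. Put $\Gamma_k=\langle P\Theta_k\rangle-\langle P\rangle\langle\Theta_k\rangle$. We claim that
$$\Theta_k(r_n)\operatorname{div}u_n\rightharpoonup\langle\Theta_k\rangle\operatorname{div}u+\nu^{-1}\Gamma_k\quad\text{in }L^2(Q).\tag{5.4}$$

Fix $k$, and set $h_n=\Theta_k(r_n)$ and $h=\langle\Theta_k\rangle$. Theorem 3 applies to the pair $(r_n,0)$. It gives
$$\partial_th_n+\operatorname{div}(h_nu_n)=g_n,$$
with $h_n$ bounded in $L^\infty$ and $g_n$ bounded in $L^2$.

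Let $V_n=\nabla\Delta^{-1}h_n$ and $V=\nabla\Delta^{-1}h$. For every $s<\infty$, the sequence $V_n$ is bounded in $L^\infty(0,T;W^{1,s}(B_R))$, and $\partial_tV_n$ is bounded in $L^2(0,T;L^s(B_R))$. By Aubin–Lions–Simon, $V_n\to V$ uniformly on $Q$.

The fields $\dot V_n=\partial_tV_n+u_n\cdot\nabla V_n$ are bounded in $L^2(0,T;L^s(B_R))$ for every $s<\infty$. They converge weakly to $\dot V=\partial_tV+u\cdot\nabla V$, because
$$u_n\cdot\nabla V_n=\operatorname{div}(V_n\otimes u_n)-V_n\operatorname{div}u_n .$$
By (4.4), $\nabla\dot V_n$ is bounded in $L^2_tL^{8/5}_x$. So (∗) and Lemma 6 give
$$\rho_nu_n\cdot\dot V_n\rightharpoonup\rho u\cdot\dot V\quad\text{in }L^1_{\rm loc}(Q).$$

Let $\zeta\in C_c^\infty(Q)$. By the integrability from Step 1 and density, (4.2) holds for the $n$-th solution with $V_n$. It also holds for the limit with $V$ and pressure $\langle P\rangle$. The right sides converge, since $V_n\to V$ uniformly and the other factors converge weakly in $L^1$.

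Since $\nabla V_n$ is symmetric and $\operatorname{div}V_n=h_n$, integration by parts gives
$$\iint\zeta\,\mathbb S_n:\nabla V_n=\nu\iint\zeta h_n\operatorname{div}u_n-\mu\iint\nabla\zeta\cdot\big(V_n\cdot\nabla u_n-V_n\operatorname{div}u_n\big).$$
The same identity holds for the limit, and the last integral converges. Therefore
$$\lim_n\iint\zeta\,(P_n-\nu\operatorname{div}u_n)h_n=\iint\zeta\,(\langle P\rangle-\nu\operatorname{div}u)h .$$
With (5.2), this gives (5.4) in $\mathcal D'(Q)$. The sequence in (5.4) is bounded in $L^2(Q)$, so the claim follows.

### Step 4: the variance is integrable

Let $v_k=\langle\Theta_k^2\rangle-\langle\Theta_k\rangle^2$ and $d_k(s,s')=|\Theta_k(s)-\Theta_k(s')|$. Since $\Theta_k'(s)=k^2/(k+s)^2$, we have $d_k\uparrow|s-s'|$ as $k\to\infty$. By Step 2,
$$v_k=\frac12\int\!\!\int d_k^2\,d\kappa(s)\,d\kappa(s'),\qquad\Gamma_k=\frac12\int\!\!\int|p(s)-p(s')|\,d_k\,d\kappa(s)\,d\kappa(s').\tag{5.5}$$
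In particular $0\le\Gamma_1\le\Gamma_k$.

By (5.3), $d_k^2\le1+c_0^{-1}|p(s)-p(s')|\,d_k$. Hence $v_k\le\frac12+c_0^{-1}\Gamma_k$. On the other hand, (5.4) and Cauchy–Schwarz give
$$\iint_Q\Gamma_k=\nu\lim_n\iint_Q\big(\Theta_k(r_n)-\langle\Theta_k\rangle\big)\operatorname{div}u_n\le C\Big(\iint_Qv_k\Big)^{1/2}.$$
Each $\iint_Qv_k$ is finite, so these two inequalities bound it independently of $k$. By monotone convergence,
$$v:=\int(s-r)^2\,d\kappa(s)\in L^1(Q).\tag{5.6}$$

### Step 5: strong convergence

Let
$$L_k(s)=s\log\frac s{k+s},\qquad L_k(0)=0 .$$
This function is continuous, bounded and convex, and $sL_k'-L_k=\Theta_k$. As $\delta\to0$, we have $L_k(s+\delta)\to L_k(s)$ and
$$sL_k'(s+\delta)-L_k(s+\delta)=\Theta_k(s+\delta)-\delta L_k'(s+\delta)\to\Theta_k(s),$$
both uniformly in $s\ge0$.

Apply Theorem 3 to $(r,0)$, with $\beta(\xi)=L_k(\xi_1+\delta)$ and the test function of Step 2. Letting $\delta\to0$ gives
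$$\iint_QL_k(r)+\iint_Q(T-t)\,\Theta_k(r)\operatorname{div}u=T\int_\Omega L_k(|z_0|).$$
The same identity holds for $(r_n,u_n)$. Subtract the two, let $n\to\infty$, and use (5.4):
$$\iint_Q\Big(\int L_k\,d\kappa-L_k(r)\Big)+\frac1\nu\iint_Q(T-t)\Gamma_k=\iint_Q(T-t)\big(\Theta_k(r)-\langle\Theta_k\rangle\big)\operatorname{div}u .\tag{5.7}$$

The first term is nonnegative by Jensen's inequality. As $k\to\infty$, the difference $\Theta_k(r)-\langle\Theta_k\rangle$ tends to $0$ a.e., because $\kappa$ has mean $r$. Since $\Theta_k$ is $1$-Lipschitz, (5.6) gives
$$|\Theta_k(r)-\langle\Theta_k\rangle|\le v^{1/2}\in L^2(Q).$$
So the right side of (5.7) tends to zero by dominated convergence.

Since $0\le\Gamma_1\le\Gamma_k$, we obtain $\Gamma_1=0$ a.e. Both $p$ and $\Theta_1$ are strictly increasing, so (5.5) forces $\kappa$ to be a Dirac mass. Hence $\sigma_{t,x}=\delta_{z(t,x)}$ a.e.

Thus $z_n\to z$ in measure, and in $L^1(Q)$ by equi-integrability. Moreover $\langle P\rangle=a\rho^\gamma+\frac12b^2$, which proves (1.3).

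### Step 6: the energy inequalities

We may assume $z_n\to z$ a.e. The functions $H_{\gamma_n}$ are bounded below by $-a/e$ and converge locally uniformly to $H_\gamma$. By Fatou's lemma, and by (5.1) with $K\uparrow\Omega$,
$$\int\psi E\le\liminf_n\int\psi E_n\qquad\text{for }0\le\psi\in C_c(0,T).$$
The dissipation is weakly lower semicontinuous. Multiplying (1.4) by $\psi$ and passing to the limit therefore gives (1.4) for $(\rho,u,b)$. The bounds in part 1 of the definition follow.

Finally, suppose that $\Omega_n=\Omega$ is $C^2$. For $\rho\ge1$ we have $0\le H_{\gamma_n}(\rho)\le a\rho^{\gamma_n}\log\rho$. So (4.6) makes $H_{\gamma_n}(\rho_n)+\frac12b_n^2$ equi-integrable on $Q$.

Estimate (4.6) also bounds $\rho_n$ in $L^{33/32}(Q)$. Then (∗) holds with $\Omega$ in place of $K$, and $\rho_n|u_n|^2$ is equi-integrable on $Q$. Consequently $E_n\rightharpoonup E$ in $L^1(0,T)$, and (1.5) passes to the limit. ∎

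## 6. Proof of Theorem 1

**Approximate data.** If $\Omega$ is $C^{2,\alpha}$, take $\Omega_n=\Omega$. Otherwise take smooth domains $\Omega_n$ exhausting $\Omega$. On $\Omega_n$ define
$$\rho_{0,n}=\min\{n,\max\{\rho_0,1/n\}\},\qquad\hat b_{0,n}=\min\{n,\max\{|b_0|,1/n\}\},\qquad u_{0,n}=\frac{m_0}{\sqrt{\rho_0\rho_{0,n}}}.$$
Then $u_{0,n}\in L^2(\Omega_n)$, and $\rho_{0,n}|u_{0,n}|^2=|m_0|^2/\rho_0$ on $\Omega_n$.

If $\gamma>1$, put $\gamma_n=\gamma$. If $\gamma=1$, choose $\gamma_n\in(1,1+1/n)$ with $|H_{\gamma_n}-H_1|\le1/n$ on $[0,n]$. By dominated convergence,
$$(\rho_{0,n},\ \rho_{0,n}u_{0,n},\ \hat b_{0,n})\to(\rho_0,\ m_0,\ |b_0|)\ \text{ in }L^1(\Omega),\qquad E_{0,n}\to E_0 .$$
By (A) there are solutions $(\rho_n,u_n,\hat b_n)$ on $[0,n)$ with these data. They satisfy $\hat b_n\ge0$ and (1.5).

**Restoring the sign of the field.** Let $\tau$ be a Borel function equal to $1$ where $b_0\ge0$ and to $-1$ elsewhere. Since $\hat b_n|u_n|^2\in L^1$, (E) represents $\hat b_n$ by a measure $\Pi_n$ on integral curves of $u_n$. Define $b_n$ by
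$$\int\varphi(x)\,b_n(t,x)\,dx=\int\varphi(X(t))\,\tau(X(0))\,d\Pi_n(X).$$
Then $|b_n|\le\hat b_n$. The chain rule along the curves shows that $b_n$ satisfies (1.2) with initial value $\tau\hat b_{0,n}$.

Theorem 3(b), applied to $(0,b_n)$, gives for a.e. $t$
$$\int|b_n(t)|=\int\hat b_{0,n}=\int\hat b_n(t).$$
Hence $|b_n|=\hat b_n$ a.e. The momentum equation and the energy involve only the square of the field. So $(\rho_n,u_n,b_n)$ is a finite-energy weak solution satisfying (1.5), and its initial field $\tau\hat b_{0,n}$ converges to $b_0$ in $L^1(\Omega)$.

**Conclusion.** Apply Theorem 2 for $T=1,2,\dots$ and take a diagonal subsequence. The limit is a global finite-energy weak solution with data $(\rho_0,m_0,b_0)$. It satisfies (1.5) when $\Omega$ is $C^{2,\alpha}$, and it is renormalized by Theorem 3. ∎
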